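\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lstar}{\mathcal{L}_*}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\Def}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of Cell Decomposition for Semibounded $p$-adic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leenknegt proved that $p$-adically closed fields admit cell decomposition and
quantifier elimination in a language $\Lstar^F$ with addition, scalars from a
subfield $F$, and multiplication of units only. We give a short proof, for all
such fields and all $F$. An elementary splitting separates the linear part of a
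formula from its bounded part, and this removes the need to analyse terms or to
induct on degrees. The proof uses Macintyre's theorem and semi-algebraic Skolem
functions, but no earlier cell decomposition. The description of the definable
functions follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Among the reducts of a $p$-adically closed field $K$ that still define every
semi-algebraic subset of the line, the semibounded structure is the one that
keeps the linear operations everywhere and multiplication on bounded sets. For a
subfield $F \supseteq \Q$ of $K$, its language is
\[
\Lstar^F := (+,\,-,\,*,\,\{\overline{c}\}_{c\in F},\ |\ ,\,\{P_n^*\}_{n>1}).
\]
Here $\overline{c}$ is the map $x \mapsto cx$, the symbol $|$ stands for
$\ord x<\ord y$, and $P_n^*(x,y)$ means $y\in xP_n$, where $P_n$ is the group of
nonzero $n$-th powers. To compute $x*y$, replace each factor whose order is not
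$0$ by $1$, and multiply. Throughout, \emph{definable} refers to $\Lstar^F$ and
\emph{semi-algebraic} to the ring language, both with parameters from $K$.

We recall what is known for neighbouring structures. Macintyre \cite{mac}
eliminated quantifiers for semi-algebraic sets. Denef deduced a cell
decomposition from this \cite{den84}, and later proved both results together by
an induction on degrees \cite{den86}. For $P$-minimal expansions of the field,
see Mourgues \cite{mou} and Darni\`ere and Halupczok \cite{dh}. Languages without
multiplication were treated by Liu \cite{liu}, Cluckers and Leenknegt \cite{cl},
and Leenknegt \cite{lee-aff}. The semibounded case is the main theorem of
\cite{lee}.

\begin{theorem}[Leenknegt]\label{thm:main}
For every $p$-adically closed field $K$ and every subfield $F$ of $K$, the
structure $(K,\Lstar^F)$ has quantifier elimination, and each of its definable
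sets is a finite disjoint union of $\Lstar^F$-cells.
\end{theorem}

The only earlier proof we know is the one in \cite{lee}, which carries out the
induction of \cite{den86} inside the reduct. It needs a normal form for
$\Lstar^F$-terms, two preparation statements proved simultaneously, and lemmas
showing that Henselian roots and radicals can be substituted into
quantifier-free formulas. Each product and quotient in Denef's argument has to
be checked for definability.

We avoid these steps by eliminating quantifiers first, with formulas built from
affine functions only. Let $t$ be the variable to be eliminated. Where no affine
function involving $t$ takes a value in the valuation ring, the formula is
linear in $t$. Where one of them does, we take it as the new variable, and
everything that still depends on this variable is bounded and semi-algebraic.
In both cases the projection is easy. Once quantifiers are gone, any definable
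function may serve as the center of a cell, and we use the mean of the roots of
an irreducible polynomial.

Unlike \cite{lee}, we take Macintyre's theorem as given, together with the
existence of semi-algebraic Skolem functions. These are statements about the
full field, and their output is in general not definable in the reduct.
Everything that concerns the reduct, and the whole construction of cells, is
proved below. One small gain is that the same cells work for every $F$: the
extra powers of a uniformizer that \cite[Section 3.1]{lee} allows in the bounds
when $F\neq K$ are not needed.

In Section \ref{sec:fun} we recover the second result of \cite{lee} as well.

\begin{theorem}[Leenknegt]\label{thm:fun}
The domain of a definable function $f:X\subseteq K^k\to K$ has a finite
definable partition such that on each part $f=\ell+b$, where $\ell$ is a linear
polynomial with coefficients in $F$ and constant term in $K$, and $b$ is
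bounded: $\ord b(x)\geqslant \ord q$ for a fixed $q\in F^\times$.
\end{theorem}

Several ingredients are borrowed. Separating linear from bounded behaviour is
the theme of Peterzil's work on real semibounded sets \cite{pet}, and is done
for terms in \cite{lee}, which is also the source of identity \eqref{eq:prod}.
Proposition \ref{prop:linear} is a version of the linear results in
\cite{liu,cl,lee-aff}; we prove it by the standard device of choosing a nearest
center (compare \cite[Proposition 1.3]{clu}). Choosing the factors of a
polynomial definably goes back to \cite[Section 7]{den84}. That the mean of the
conjugates of an algebraic element approximates it almost optimally is a
classical observation, see Ax \cite{ax}.

\subsection{Preliminaries}

A $p$-adically closed field $K$ is a field elementarily equivalent to a finite
extension of $\Q_p$. Its valuation ring $R$ is henselian and semi-algebraic, and
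its value group is a $\Z$-group, with least positive element $1$. Put
$e:=\ord p$ and $\ord 0:=\infty$.

We call $zP_n$ the \emph{class of $z$ modulo $P_n$}; thus $\{0\}$ is a class.
There are finitely many classes, and each is a union of classes modulo $P_N$ if
$n$ divides $N$. So finitely many conditions on classes can always be written
with one common exponent. Given $n$, we write $\delta:=pn^2$. By Hensel's lemma,
\begin{equation}\label{eq:hensel}
1+\delta R\subseteq P_n .
\end{equation}
If $w$ is a positive multiple of $p$, call an integer $N$ \emph{large for $w$}
if $N>\ord w$ and $N$ is divisible by the cardinality of the finite group
$(R/wR)^\times$. For such $N$,
\begin{equation}\label{eq:large}
u\in P_N \ \text{ and }\ |\ord u|\leqslant \ord w
\quad\Longrightarrow\quad u\in 1+wR .
\end{equation}
Indeed, $|\ord u|<N$ forces $u$ to be the $N$-th power of a unit.

These are the two results that we quote.

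\begin{theorem}[Macintyre \cite{mac}, Prestel and Roquette \cite{pr}]
\label{thm:mac}
Every semi-algebraic subset of $K^k$ is a Boolean combination of sets
$\{x \mid f(x)\in\lambda P_n\}$ with $f\in K[x]$ and $\lambda\in\{0,1\}$.
\end{theorem}

\begin{theorem}[van den Dries \cite{vdd}; see \cite{dh} for this generality]
\label{thm:skolem}
If $S\subseteq K^{k+m}$ is semi-algebraic and $D$ is its projection to $K^k$,
then $S$ contains the graph of a semi-algebraic map $D\to K^m$.
\end{theorem}

We use the cells of \cite{lee}. Let $QFD_*^k$ be the set of functions
$f:K^k\to K$ such that substituting $f(x)$ for a variable preserves
quantifier-free definability.

\begin{definition}
The point $K^0$ is an $\Lstar^F$-cell. An $\Lstar^F$-cell in $K^{k+1}$ is a set
\begin{equation}\label{eq:cell}
\{(x,t)\in D\times K \mid
\ord a_1(x)\ \square_1\ \ord(t-c(x))\ \square_2\ \ord a_2(x),\ \
t-c(x)\in\lambda P_N\},
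\end{equation}
where $D\subseteq K^k$ is an $\Lstar^F$-cell, the \emph{center} $c$ and the
\emph{bounds} $a_1,a_2$ are in $QFD_*^k$, $\lambda\in K$, and each $\square_i$
is either $<$ or no condition.
\end{definition}

\begin{definition}
Let $V$ be an $F$-vector space of functions $K^k\to K$ containing the constants.
A \emph{form} over $V$ is a function $qt+a(x)$ with $q\in F$ and $a\in V$. A
condition on $(x,t)$, or the set it defines, is \emph{$V$-linear} if it is a
Boolean combination of conditions
\[
\ord \ell<\ord \ell' \qquad\text{and}\qquad \ell\in\lambda P_n
\qquad (\ell,\ell' \text{ forms over } V,\ \lambda\in K,\ n>1).
\]
Using only forms with $q=0$, we get the $V$-linear subsets of $K^k$.
\end{definition}

Two spaces $V$ will occur. The first is the space $\Aff_k$ of linear polynomials
in $x_1,\dots,x_k$ with coefficients in $F$ and constant term in $K$; the forms
over $\Aff_k$ are the elements of $\Aff_{k+1}$. The second is the space $\Def_k$
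of all definable functions $K^k\to K$. Every definable condition on $x$ alone is
$\Def_k$-linear, since it says that a definable function vanishes.

\subsection{First observations on definable sets}

A \emph{bounded condition} on $x\in K^k$ is a condition
\[
(\ell_1(x),\dots,\ell_r(x))\in S,
\qquad \ell_i\in\Aff_k,\quad S\subseteq R^r \text{ semi-algebraic}.
\]
A subset of $K^k$ is \emph{basic} if it is defined by a Boolean combination of
$\Aff_k$-linear conditions and bounded conditions. We will see that the basic
sets are exactly the definable sets.

\begin{lemma}\label{lem:basic}
Basic sets are quantifier-free definable. The relations of $\Lstar^F$ and the
graphs of its functions are basic.
\end{lemma}

\begin{proof}
The $\Aff_k$-linear conditions, which include $\ell\in R$, are quantifier-free.
For $x,y\in R$,
\begin{equation}\label{eq:prod}
xy=p^{-2}\bigl((1+px)*(1+py)-1-px-py\bigr),
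\end{equation}
so a polynomial over $R$ agrees on $R^r$ with a term. By Theorem \ref{thm:mac},
a semi-algebraic set $S\subseteq R^r$ is cut out of $R^r$ by a Boolean
combination of conditions $f\in\lambda P_n$. Multiplying $f$ and $\lambda$ by a
nonzero constant, we may take $f$ over $R$. Hence bounded conditions are
quantifier-free.

The graph of $*$ is obtained by distinguishing cases according to which of $x,y$
are units. It is then given by $z=1$, $z=x$, $z=y$, or the bounded condition
`$x,y,z\in R$ and $z=xy$'. The relation $P_n^*(x,y)$ says that $x$ and $y$ lie
in the same one of finitely many classes. The other symbols are given by linear
conditions as they stand.
\end{proof}

In particular, a semi-algebraic set $D\subseteq R^k$ is definable. So is a
semi-algebraic function $h:D\to w^{-1}R$, for a positive integer $w$, because
the graph of $wh$ lies in $R^{k+1}$. We extend such functions by zero and regard
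them as elements of $\Def_k$.

\section{Cell decomposition}

Theorem \ref{thm:main} rests on three propositions, whose proofs are independent
of each other. The first handles linear sets, the second splits a basic set into
linear and bounded pieces, and the third makes the bounded pieces linear.

\begin{proposition}\label{prop:linear}
Every $V$-linear set $X\subseteq K^{k+1}$ is a finite disjoint union of sets
\eqref{eq:cell} with $a_1,a_2,c\in V$ and with $D$ a $V$-linear set. The
projection of $X$ to $K^k$ is $V$-linear.
\end{proposition}

\begin{proposition}\label{prop:split}
Every basic set $X\subseteq K^{k+1}$ is a finite union of sets
$Y\cap(D\times K)$, where $D\subseteq K^k$ is basic and either
\begin{enumerate}
\item[(a)] $Y$ is $\Aff_k$-linear, or
\item[(b)] $Y=\{(x,t)\mid (y_1(x),\dots,y_r(x),\,qt+a(x))\in S\}$, with
$y_i,a\in\Aff_k$, $q\in F^\times$ and $S\subseteq R^{r+1}$ semi-algebraic.
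\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:bounded}
Every semi-algebraic subset of $R^{k+1}$ is $\Def_k$-linear.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Describe $X$ with one exponent $n$, and write the forms that involve $t$ as
$F$-multiples of $t-c_1(x),\dots,t-c_r(x)$, with $c_j\in V$ and $r\geqslant1$.
Partition $K^{k+1}$ into the sets $U_i$ on which $i$ is the least index
maximizing $\ord(t-c_i(x))$. Fix $i$ and put
\[
s:=t-c_i(x),\qquad d_j:=c_i-c_j,\qquad\text{so that}\quad t-c_j=s+d_j .
\]
Call a condition \emph{centered} if it is equivalent to a Boolean combination of
$V$-linear conditions on $x$ and of conditions
\[
\ord s<\ord b(x),\qquad \ord b(x)<\ord s,\qquad s\in\lambda P_N
\qquad (b\in V,\ \lambda\in K,\ N>1).
\]

\emph{Step 1: $X\cap U_i$ is defined by a centered condition.}
We claim that for $d\in V$ and $\mu\in K$ the condition
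\begin{equation}\label{eq:sum}
\ord(s+d)\leqslant\ord s\quad\text{and}\quad s+d\in\mu P_n
\end{equation}
is centered. By \eqref{eq:hensel}, it says $s\in\mu P_n$ if
$\ord\delta s<\ord d$, and it says $d\in\mu P_n$ if $\ord\delta d<\ord s$. If
$s=d=0$, it says $\mu=0$. In the remaining range $u:=d/s$ satisfies
$|\ord u|\leqslant\ord\delta$, and \eqref{eq:sum} reads
\[
\ord(1+u)\leqslant 0\quad\text{and}\quad s(1+u)\in\mu P_n .
\]
Let $N$ be a multiple of $n$ that is large for $\delta^2$. By \eqref{eq:large},
the classes of $s$ and $d$ modulo $P_N$ determine $u$ up to a factor in
$1+\delta^2R$, and hence determine $1+u$ modulo $\delta R$. So they determine
whether $\ord(1+u)\leqslant0$, and in that case they determine $1+u$ up to a
factor in $1+\delta R\subseteq P_n$. Thus in this range \eqref{eq:sum} depends
only on these two classes, which proves the claim.

Taking the disjunction over all classes $\mu P_n$, we see that
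$\ord(s+d)\leqslant\ord s$ is centered. The set $U_i$ is defined by the
inequalities $\ord(s+d_j)\leqslant\ord s$, which must be strict for $j<i$, and
the strict inequality just says $\ord d_j<\ord s$. So $U_i$ is defined by a
centered condition. On $U_i$, the class conditions in the description of $X$ are
centered by the claim. The order comparisons are centered there too, because on
$U_i$ we have $\ord(s+d_j)=\min\{\ord s,\ord d_j\}$.

\emph{Step 2: the decomposition.}
Write this centered condition with one exponent $N\geqslant e$. Partition $K^k$
into finitely many $V$-linear sets $D$ on which the following are constant: the
truth values of the conditions on $x$, the class modulo $P_N$ of each function
$b$ that occurs, and the order relations among the values $\ord b(x)$. Over $D$,
our set is a disjoint union of pieces, each given by a class $\lambda P_N$ for
$s$ and, if $\lambda\neq0$, by the position of $\ord s$ among the finite values
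$\ord b(x)$.

Such a piece is already of the form \eqref{eq:cell}, unless the position is an
equality $\ord s=\ord b(x)$. In that case, either the piece is empty, or
$\ord b(x)\equiv\ord\lambda \pmod N$ throughout $D$. As $N\geqslant e$, the
equality can then be replaced by
\[
\ord p^{-1}b(x)<\ord s<\ord pb(x).
\]

\emph{Step 3: the projection.}
Consider one of the sets \eqref{eq:cell} just obtained. If a bound is absent
(both are when $\lambda=0$), its projection is $D$. Otherwise $a_1$ and $a_2$ do
not vanish on $D$, and the fiber over $x\in D$ is nonempty exactly when some
value strictly between $\ord a_1(x)$ and $\ord a_2(x)$ is congruent to
$\ord\lambda$ modulo $N$. This fails if $\ord a_2\leqslant\ord a_1$ and holds if
$\ord a_2>\ord p^Na_1$. In between, $\ord a_2-\ord a_1$ lies in
$\{1,\dots,Ne\}$. The classes of $a_1$ and $a_2$ modulo $P_{Ne}$ then determine
this difference as well as $\ord a_1$ modulo $N$, so they decide whether the
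fiber is empty. Hence the projection is $V$-linear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Describe $X$ with one exponent $n$, and let $\ell_1,\dots,\ell_m\in\Aff_{k+1}$
be all the forms that occur. Consider first the $\Aff_k$-linear set on which no
$\ell_j$ that involves $t$ takes a value in $R$. There every bounded condition
involving $t$ is false, and the other bounded conditions concern $x$ alone.
Splitting according to their truth values gives sets of type (a).

It remains to treat the part of $X$ where $s\in R$, for a form $s=qt+a(x)$ with
$q\neq0$. Write
\[
\ell_i=q_is+d_i(x),\qquad q_i\in F,\quad d_i\in\Aff_k .
\]
Choose a nonzero $\varepsilon\in F\cap R$ with $\varepsilon q_i\in\delta R$ for
all $i$, and put $y_i:=\varepsilon d_i$. After splitting $K^k$ into basic sets,
we may assume that $I:=\{i\mid y_i(x)\in R\}$ does not depend on $x$. Since
$s\in R$, we have
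\begin{align*}
&\ell_i,\,d_i\in\varepsilon^{-1}R && \text{for } i\in I,\\
&\ell_i,\,d_i\notin\varepsilon^{-1}R \ \text{ and }\ \ell_i\in d_i(1+\delta R)
&& \text{for } i\notin I.
\end{align*}

A condition that mentions only forms $\ell_i=q_is+\varepsilon^{-1}y_i$ with
$i\in I$ is a semi-algebraic condition on the point $((y_i)_{i\in I},s)$ of
$R^{|I|+1}$. A condition that mentions some $\ell_i$ with $i\notin I$ keeps its
truth value when every $\ell_j$ in it is replaced by $d_j$:
\begin{itemize}
\item a bounded condition is false before and after, since
$R\subseteq\varepsilon^{-1}R$;
\item $\ell_i$ and $d_i$ have the same class modulo $P_n$, by \eqref{eq:hensel};
\item $\ell_i$ and $d_i$ have the same order, which is smaller than both
$\ord\ell_j$ and $\ord d_j$ if $j\in I$.
\end{itemize}
Such a condition is therefore a basic condition on $x$ alone. Splitting
according to the truth values of these conditions gives sets of type (b).
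\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
By Theorem \ref{thm:mac}, it suffices to show that a condition
$g(x,t)\in\lambda P_n$, with $g$ a polynomial, is $\Def_k$-linear on
$R^k\times R$. Semi-algebraic subsets of $R^k$ are definable, so at any stage we
may restrict $x$ to one part $D$ of a finite semi-algebraic partition of $R^k$.
After such a partition, Theorem \ref{thm:skolem} writes $g(x,T)$ as a product of
a semi-algebraic function of $x$, whose class modulo $P_n$ we may assume to be
constant, and of monic polynomials in $T$ that are irreducible over $K$ and have
fixed degrees and semi-algebraic coefficients. The classes of the factors
determine the class of the product. So we may assume that $g$ is one of these
irreducible factors, of degree $\nu$. We drop $x$ from the notation.

Let $\alpha=\alpha_1,\dots,\alpha_\nu$ be the roots of $g$ in an algebraic
closure of $K$. As $K$ is henselian, $\ord(z-\alpha_i)=\frac1\nu\ord g(z)$ for
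all $i$ and all $z\in K$. The mean $c:=\frac1\nu\sum_i\alpha_i$ is a rational
multiple of a coefficient of $g$, so it is a semi-algebraic function of $x$.
From $\nu(z-c)=\sum_i(z-\alpha_i)$ we get
\begin{equation}\label{eq:mean}
\ord\nu(z-c)\geqslant\ord(z-\alpha)\qquad(z\in K).
\end{equation}
If $z,z'\in K$ and $g(z)\neq0$, then
$g(z')/g(z)=\prod_i\bigl(1+\frac{z'-z}{z-\alpha_i}\bigr)$, so \eqref{eq:hensel}
gives
\begin{equation}\label{eq:move}
\ord(z'-z)\geqslant\ord\delta(z-\alpha)
\quad\Longrightarrow\quad g(z')\in g(z)P_n .
\end{equation}

On the part of $D$ where $\ord\delta\alpha<0$, \eqref{eq:move} shows that
$g(t)\in g(0)P_n$ for all $t\in R$, so our condition concerns $x$ alone. Assume
now that $\ord\delta\alpha\geqslant0$ on $D$. Then $\nu\delta c\in R$, so
$c\in\Def_k$. If $\nu=1$, then $g=t-c$ and we are done. Otherwise
$\rho:=\ord(c-\alpha)=\frac1\nu\ord g(c)$ is finite and at least
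$-\ord\nu\delta$. Since the value group is a $\Z$-group, Theorem
\ref{thm:skolem} gives a semi-algebraic function $b$ on $D$ with
\[
\ord b\leqslant\rho<\ord pb .
\]
Then $p\nu\delta b\in R$, so $b\in\Def_k$.

Let $N$ be a multiple of $n$ that is large for $p\nu\delta^2$. We check that for
fixed $x$, in each of the following three ranges, the class of $t-c$ modulo
$P_N$ determines the class of $g(t)$ modulo $P_n$.
\begin{enumerate}
\item[(i)] $\ord(t-c)\geqslant\ord p\delta b$. Here $g(t)\in g(c)P_n$, by
\eqref{eq:move}.
\item[(ii)] $\ord(t-c)\leqslant\ord\delta^{-1}b$. Here
$g(t)=(t-c)^\nu\prod_i\bigl(1+\frac{c-\alpha_i}{t-c}\bigr)\in(t-c)^\nu P_n$, by
\eqref{eq:hensel}.
\item[(iii)] $\ord\delta^{-1}b<\ord(t-c)<\ord p\delta b$. If $t,t'$ are in this
range and $t'-c\in(t-c)P_N$, then $t'-t\in\delta\nu(t-c)R$ by \eqref{eq:large}.
So $g(t')\in g(t)P_n$, by \eqref{eq:mean} and \eqref{eq:move}.
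\end{enumerate}
The three ranges and the classes of $t-c(x)$ divide $D\times R$ into finitely
many sets $Z$, each both semi-algebraic and $\Def_k$-linear. On $Z$, the
condition $g(x,t)\in\lambda P_n$ is equivalent to
\[
\exists t'\,\bigl((x,t')\in Z\ \wedge\ g(x,t')\in\lambda P_n\bigr).
\]
This is a semi-algebraic condition on $x\in R^k$, and so it is $\Def_k$-linear.
\end{proof}

\subsection{Elimination of quantifiers}

We now prove the two halves of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:qe}
Every definable set is basic, and hence quantifier-free definable.
\end{theorem}

\begin{proof}
Basic sets are closed under Boolean operations, adding variables, and
substituting variables or constants for variables. They include the relations
and the graphs of the functions of $\Lstar^F$, by Lemma \ref{lem:basic}. Nested
terms can be unfolded with existential quantifiers, so it suffices to show that
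the projection to $K^k$ of a basic subset of $K^{k+1}$ is basic.

By Proposition \ref{prop:split}, we need only project a set $Y$ of type (a) or
(b). For type (a), use Proposition \ref{prop:linear} with $V=\Aff_k$. For type
(b), note that $qt+a(x)$ runs through $K$ when $t$ does. So the projection is
given by the bounded condition $(y_1(x),\dots,y_r(x))\in S'$, where
$S'\subseteq R^r$ is the projection of $S$.
\end{proof}

\begin{theorem}
Every definable set is a finite disjoint union of $\Lstar^F$-cells.
\end{theorem}

\begin{proof}
This is clear in $K^0$. Let $X\subseteq K^{k+1}$ be definable, and hence basic.
Each piece of $X$ given by Proposition \ref{prop:split} is $\Def_k$-linear. This
is immediate for type (a). For type (b), apply Proposition \ref{prop:bounded} to
$S$, and note that substituting $(y_1(x),\dots,y_r(x),qt+a(x))$ into a form over
$\Def_r$ gives a form over $\Def_k$.

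So $X$ is $\Def_k$-linear, and Proposition \ref{prop:linear} with $V=\Def_k$
partitions it into sets \eqref{eq:cell} whose bases, centers and bounds are
definable. By Theorem \ref{thm:qe}, $\Def_k\subseteq QFD_*^k$. By induction on
$k$, each base is a finite disjoint union of $\Lstar^F$-cells.
\end{proof}

\noindent Remark: As in \cite{lee}, we have allowed parameters, but few are
needed. Let $\omega_1,\dots,\omega_d\in R$ represent a basis of $R/pR$ over
$\Z/p\Z$. Theorem \ref{thm:mac} introduces no parameters other than these
\cite{pr}. The ring $\Z[\omega]$ maps onto every $R/p^mR$, so it meets every
class modulo $P_n$. By \eqref{eq:prod}, a polynomial over $F[\omega]$ agrees on
$R^r$ with a term whose only parameters are the $\omega_i$. The proof of Theorem
\ref{thm:qe} thus turns a formula without parameters into a quantifier-free
formula with parameters $\omega_i$. If $K\equiv\Q_p$, we can take
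$\omega_1=1=0*0$, and no parameters are introduced at all.

\section{Characterization of definable functions}\label{sec:fun}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
The graph of $f$ is basic. Split it by Proposition \ref{prop:split}, and
decompose the pieces of type (a) by Proposition \ref{prop:linear} with
$V=\Aff_k$. A nonempty fiber of a set \eqref{eq:cell} with $\lambda\neq0$ is
infinite, since $t-c(x)$ may be multiplied by the $N$-th power of any unit. So
only sets with $\lambda=0$ contribute, and on their projections $f$ equals the
center $c\in\Aff_k$. On the projection of a piece of type (b) we have
$qf(x)+a(x)\in R$, so $f$ differs from $-a/q\in\Aff_k$ by a function with values
in $q^{-1}R$. These finitely many definable projections cover the domain of $f$,
and we shrink them to make them disjoint.
\end{proof}

\end{document}
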